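\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Joint fluctuations and universality for the persistence diagrams of random triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the persistence diagram of an infinite lower triangular matrix with independent entries from a finite field. We determine the joint fluctuations of any finite collection of persistent Betti numbers, which answers a question that M\'esz\'aros asked for uniform entries. The answer is universal: up to a deterministic time change, it is the same for all balanced entries, identically distributed or not. The limiting law has a product formula, and we approximate by it in total variation with a polynomial error. We also construct the scaling limit of the whole diagram from a Poisson process.
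\end{abstract}

\section{Introduction}

Let $q$ be a prime power, and let $L=(L(i,j))_{i,j\ge1}$ be a random lower triangular matrix over~$\F$. Let $B_s$ be the span of its first $s$ rows, and let $Z_r$ be the span of the first $r$ standard basis vectors. Following M\'esz\'aros~\cite{Mes26}, the \textbf{verbose persistence diagram} of $L$ is the unique set $\cP\subset\{(b,d)\in\Z^2:1\le b\le d\}$ such that
\[|\cP\cap([1,r]\times[1,s])|=\dim (Z_r\cap B_s)\qquad\text{for all }r,s.\]
Its construction in \cite[Section 3.1]{Mes26} works for every lower triangular matrix. A point $(b,d)$ has birth time $b$, death time $d$ and lifetime $d-b$. The \textbf{persistent Betti numbers} are $\beta^{r,s}=\dim Z_r/(Z_r\cap B_s)$.

For $0\le r\le s$, let $L_{(r,s]}$ be the diagonal block of $L$ with rows and columns $r+1,\dots,s$, and let
\[\kappa(r,s)=\dim\ker L_{(r,s]}.\]
Deleting the first $r$ coordinates maps $B_s$ onto the row space of $L_{(r,s]}$, with kernel $Z_r\cap B_s$. Hence
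\begin{equation}\label{eqbetti}
\beta^{r,s}=\kappa(0,s)-\kappa(r,s)\qquad(r\le s),
\end{equation}
while $\beta^{r,s}=r-s+\kappa(0,s)$ for $r>s$. For $r<r'\le s<s'$, it follows that
\begin{equation}\label{eqbox}
|\cP\cap((r,r']\times(s,s'])|=\kappa(r',s')-\kappa(r',s)-\kappa(r,s')+\kappa(r,s).
\end{equation}
We will therefore state our results for the joint law of the coranks $\kappa(r,s)$.

For i.i.d.\ uniform entries, M\'esz\'aros \cite[Theorem 4]{Mes26} found the fluctuations of one persistent Betti number, and asked for the joint fluctuations of finitely many. We answer this question for the following larger class of matrices.

Fix $0<\varepsilon\le 1/q$ and an additive subgroup $H$ of $\F$ that contains $1$ and generates $\F$ as a ring. (For prime $q$, the only choice is $H=\F$.) We call $L$ \textbf{$\varepsilon$-balanced} if its entries are independent and
\begin{enumerate}
\item[(B1)] $\PP(L(i,j)\in a+G)\le1-\varepsilon$ for all $j<i$, all $a\in\F$ and all additive subgroups $G\not\supseteq H$;
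\item[(B2)] $\varepsilon\le\PP(L(i,i)=0)\le1-\varepsilon$ for all $i$.
\end{enumerate}
\emph{From now on, $L$ is $\varepsilon$-balanced. The letters $c$ and $C$ denote positive constants that depend only on $q$ and $\varepsilon$, and may change from line to line.}

This covers i.i.d.\ copies of any random element $\xi$ of a finite field with $0<\PP(\xi=0)<1$. Indeed, rescale $\xi$ so that its support contains $1$, and let $\F$ and $H$ be the subfield and the additive group generated by the support. This changes no ranks. In the two remaining i.i.d.\ cases, $\PP(\xi=0)\in\{0,1\}$, the diagram is deterministic.

The laws of the entries will enter our results only through the numbers $w_b$ of the next lemma. For $b\le n$, let
\[X_b(n)=|\{v\in\ker L_{(b-1,n]}\,:\,v_b=1\}|.\]

\begin{lemma}\label{lemmaclock}
The limit $w_b=\lim_{n\to\infty}\E X_b(n)$ exists for every $b$. Moreover,
\[c\le w_b\le C\qquad\text{and}\qquad|\E X_b(n)-w_b|\le Ce^{-c(n-b)}.\]
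\end{lemma}

We call $\tau(n)=w_1+\dots+w_n$ the \textbf{clock} of $L$. For i.i.d.\ entries, $\tau(n)=wn$ with a constant $w$, and for uniform entries $w=1/q$. For i.i.d.\ entries over a prime field, $(q-1)w$ is the constant $\chi_0$ introduced in~\cite{Mes25}.

To describe the limiting law, put $\phi_a=\prod_{i=1}^a(1-q^{-i})$ for $0\le a\le\infty$. For $\chi>0$, let $\cL_\chi$ be the integer valued random variable with
\begin{equation}\label{eqL}
\PP(\cL_\chi=x)=\frac1{\phi_\infty}\sum_{a=0}^\infty\frac{(-1)^aq^{-\binom a2}}{\phi_a}\exp(-\chi q^{a-x}).
\end{equation}
This is the variable $\cL_{1,q^{-1},\chi}$ of \cite{VP,NVP,Mes26}. Note that $\cL_{q\chi}$ has the law of $\cL_\chi+1$. For $y,y',z\in\Z$ and $x\in\Z\cup\{-\infty\}$, let
\[\pi(z\mid x,y,y')=q^{-(z-y)(z-y')}\frac{\phi_{y-x}\,\phi_{y'-x}}{\phi_{y+y'-x-z}\,\phi_{z-y}\,\phi_{z-y'}}\]
if $\max(y,y')\le z\le y+y'-x$, and let it be $0$ otherwise. If $x\le\min(y,y')$, this is a probability distribution in $z$. For finite $x$, by the classical count of matrices of a given rank, it is the law of
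\begin{equation}\label{eqrank}
y+y'-x-\rank A,\qquad\text{where $A$ is a uniform $(y'-x)\times(y-x)$ matrix over $\F$}.
\end{equation}
For $x=-\infty$, it is the limit of these laws.

Given $\chi_1,\dots,\chi_m>0$, we define a probability measure on integer arrays $k=(k_{i,j})_{0\le i<j\le m}$ by
\begin{equation}\label{eqQ}
Q_{\chi_1,\dots,\chi_m}(k)=\prod_{j=1}^m\PP(\cL_{\chi_j}=k_{j-1,j})\prod_{j-i\ge2}\pi(k_{i,j}\mid k_{i+1,j-1},\,k_{i,j-1},\,k_{i+1,j}),
\end{equation}
with the convention $k_{i,i}=-\infty$. Our main result is the following.

\begin{theorem}\label{thmjoint}
Let $0\le t_0<t_1<\dots<t_m$ be integers, and let $\chi_j=\tau(t_j)-\tau(t_{j-1})$. Then
\[\dTV\Big(\big(\kappa(t_i,t_j)\big)_{0\le i<j\le m},\;Q_{\chi_1,\dots,\chi_m}\Big)\le C\sum_{j=1}^m(t_j-t_{j-1})^{-c}.\]
In particular, if $t_0=0$, then the joint law of all the $\beta^{t_i,t_j}$ with $1\le i\le j\le m$ is within this distance of the law obtained by sampling $k$ from \eqref{eqQ} and taking $k_{0,j}-k_{i,j}$ for $i<j$ and $k_{0,j}$ for $i=j$.
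\end{theorem}

The gaps $t_j-t_{j-1}$ may have different orders of magnitude. Also, the constants do not depend on $m$, which allows us to approximate the whole diagram. We now construct its limit.

Let $\Pi$ be a Poisson process on $\R\times\Z$ with intensity $(1-q^{-1})q^{-k}$ on $\R\times\{k\}$. We call the two coordinates of a point its time and its mark. Let $\Pi_k$ be the set of times of the points with mark at least $k$. This is a Poisson process of rate $q^{-k}$. For $(d,k)\in\Pi$, set
\[s_{k+1}=d,\qquad s_h=\max\big(\Pi_h\cap(-\infty,s_{h+1})\big)\quad(h\le k),\qquad b(d,k)=\lim_{h\to-\infty}s_h.\]
The limit is almost surely finite, because the step $s_{h+1}-s_h$ has mean $q^h$. Define
\[\cP_\infty=\{(b(d,k),d)\,:\,(d,k)\in\Pi\}.\]
A \emph{chain of height $k$} is an infinite sequence $s_{k-1}>s_{k-2}>\cdots$ with $s_h\in\Pi_h$ for all $h<k$. For real $x<y$, let $\cK(x,y)$ be the largest height of a chain contained in $(x,y]$. The law of $\Pi$ is preserved by time shifts and by $(t,k)\mapsto(qt,k+1)$. Thus, for $o\in\R$ and $N\in\Z$,
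\begin{equation}\label{eqscaling}
\big(\cK(o+q^Nx,\,o+q^Ny)-N\big)_{x<y}\text{ has the same law as }\cK,
\end{equation}
and $q\cP_\infty$ has the same law as $\cP_\infty$.

The \emph{bottleneck distance} of two diagrams is the infimum of those $\eta$ for which there is a partial matching between them such that matched points differ by at most $\eta$ in each coordinate, and unmatched points have lifetime at most $2\eta$.

\begin{theorem}\label{thmdiagram}\hfill
\begin{enumerate}[(a)]
\item For real $x_0<\dots<x_m$, the array $(\cK(x_i,x_j))_{i<j}$ has law $Q_{x_1-x_0,\dots,x_m-x_{m-1}}$.
\item For every $n$, one can couple $L$ and $\Pi$ so that, with probability at least $1-Cn^{-c}$, the bottleneck distance of
\[\{(\tau(b),\tau(d))\,:\,(b,d)\in\cP\cap[1,n]^2\}\qquad\text{and}\qquad\cP_\infty\cap[0,\tau(n)]^2\]
is at most $Cn^{1-c}$.
\end{enumerate}
\end{theorem}

Both diagrams in part (b) live on a square whose side has order $n$, so this identifies the macroscopic behavior of $\cP$.

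Our last theorem lists all the possible joint limits. A \emph{frame} is a sequence $(o_n,N_n)\in\R\times\Z$ with $N_n\to\infty$. Two frames are \emph{separated} if
\begin{equation}\label{eqsep}
|N_n-N_n'|+q^{-N_n}|o_n-o_n'|
\end{equation}
tends to infinity. A sequence of integer intervals $(r_n,s_n]$ has \emph{position} $(x,y)$ in a frame if $x<y$ and
\[q^{-N_n}(\tau(r_n)-o_n)\to x,\qquad q^{-N_n}(\tau(s_n)-o_n)\to y.\]

\begin{theorem}\label{thmscales}
Consider finitely many sequences of integer intervals $(r_n^i,s_n^i]$, $i\in I$, where $0\le r_n^i\le s_n^i$.
\begin{enumerate}[(a)]
\item Let $(o_n^f,N_n^f)$ be finitely many pairwise separated frames indexed by $f$, and let $\cK_f$ be independent copies of $\cK$. If the $i$th sequence has position $(x_i,y_i)$ in frame $f(i)$ for every $i$, then
\[\big(\kappa(r_n^i,s_n^i)-N_n^{f(i)}\big)_{i\in I}\text{ converges in distribution to }\big(\cK_{f(i)}(x_i,y_i)\big)_{i\in I}.\]
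\item The same convergence holds after conditioning on the values of a bounded number of entries of $L$. These entries and values may depend on $n$. Hence the vector in (a) is asymptotically independent of the coranks of any bounded number of blocks of bounded size.
\item For arbitrary sequences of intervals, there is a subsequence along which some of them have constant length, and the others satisfy the hypothesis of (a).
\end{enumerate}
\end{theorem}

Together with \eqref{eqbetti}, this answers the question of \cite{Mes26} in every regime. For instance, if the entries are i.i.d.\ and $0<x_i<y_i$, then as $N\to\infty$,
\[\Big(\beta^{\lfloor x_iq^N/w\rfloor,\lfloor y_iq^N/w\rfloor}\Big)_{i\in I}\text{ converges in distribution to }\big(\cK(0,y_i)-\cK(x_i,y_i)\big)_{i\in I}.\]
The four phases of \cite[Theorem 4]{Mes26} come from uniform entries and the two intervals $(0,r_n+t_n]$ and $(r_n,r_n+t_n]$. The second interval can have constant length, a position in a separated frame, a different position in the same frame, or the same position as the first.

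The fluctuations of the single corank $\kappa(0,n)$ were found by Van Peski~\cite{VP} for uniform entries. In that case $\kappa(0,n)$ is the Markov chain of approximate counting, analyzed by Flajolet~\cite{Fla}. M\'esz\'aros~\cite{Mes25} treated i.i.d.\ entries over prime fields using the rescaled moment method of Nguyen and Van Peski~\cite{NVP}. His theorem also describes the Sylow subgroups of the cokernels of integer matrices, which we do not consider. Already for $m=1$, Theorem~\ref{thmjoint} extends his result on coranks, since it gives a rate, and allows all finite fields and non-identical distributions. Other quantitative and dynamical universality theorems, for matrices without triangular structure, were proved by Lvov~\cite{Lvov1,Lvov2} and Shen~\cite{Shen}.

Several ingredients of our proofs have earlier sources. For uniform entries, the reduction of two adjacent blocks to a small uniform matrix is \cite[Lemma 14]{Mes26}. Counting kernel vectors by their first nonzero coordinates, and controlling exceptional vectors by chains of subgroups, follows \cite{Mes25}, which builds on Wood~\cite{Wood}. Exchanging entries for uniform ones is the Lindeberg strategy, used over finite rings in~\cite{Lvov1}. The role of subfields was recognized by Kahn and Koml\'os~\cite{KK}.

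In our setting, the entries near the diagonal cannot be exchanged, because they determine the clock. We exchange only those outside a band of polylogarithmic width, after which the relevant moments factorize exactly (Section~\ref{secone}). Similarly, the small matrix that joins two blocks need not be close to uniform. We show that it becomes so after a random change of basis, which does not affect any corank (Section~\ref{secjoin}).

\section{Kernel vectors -- The proof of Lemma~\ref{lemmaclock}}

Let $W(r,s)=\{v\in\F^{(r,s]}:L_{(r,s]}v=0\}$. Extending vectors by zeros, we identify $W(r,s)$ with the set of vectors in $W(0,s)$ that vanish on $[1,r]$. Since $L$ is lower triangular, $W(r,s)$ is the kernel of row $s$, viewed as a linear form on $W(r,s-1)\oplus\F$. In particular, $\kappa(r,s)-\kappa(r,s-1)\in\{0,1\}$, and initial segments of kernel vectors are kernel vectors.

Reflecting a diagonal block in its antidiagonal preserves (B1) and (B2), reverses the order of the indices, and exchanges the left and right kernels. So our estimates have mirror images, which we will invoke with the words ``by reflection''.

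The first lemma is a form of Odlyzko's standard bound; see for example~\cite{Maples}.

\begin{lemma}\label{lemmatail}
Given the first $s-1$ rows, the probability that $\kappa(r,s)=\kappa(r,s-1)+1$ is at most $(1-\varepsilon)^{\kappa(r,s-1)+1}$. Consequently, for integers $n\ge1$ and $h\ge0$,
\[\PP(\kappa(r,r+n)\ge h)\le n^h(1-\varepsilon)^{h^2/2}.\]
\end{lemma}
\begin{proof}
The corank increases only if row $s$ vanishes on $W(r,s-1)\oplus\F$. This forces $L(s,s)=0$, and it determines $\kappa(r,s-1)$ of the off-diagonal entries of the row in terms of the others. The first claim follows from (B2) and from (B1) with $G=\{0\}$. For the second, take a union bound over the times of the first $h$ increases.
\end{proof}

Fix a nontrivial additive character $\psi$ of $\F$. For an additive subgroup $G$, let
\[G^\perp=\{a\in\F:\psi(ag)=1\text{ for all }g\in G\},\]
so that $|G^\perp|=q/|G|$. The \emph{weight} $\|v\|$ of a vector or matrix $v$ is the number of its entries outside~$H^\perp$. If $a\notin H^\perp$, then the kernel of $x\mapsto\psi(ax)$ does not contain $H$. So if $\xi$ satisfies (B1), the $q$th root of unity $\psi(a\xi)$ takes no value with probability above $1-\varepsilon$. Hence $|\E\psi(a\xi)|\le\theta$ for some $\theta=\theta(q,\varepsilon)\in(0,1)$. For independent $\xi_j$ satisfying (B1), we obtain
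\begin{equation}\label{eqfourier}
\Big|\E\psi\Big(\sum_j\xi_jv_j\Big)\Big|\le\theta^{\|v\|}\qquad\text{and}\qquad
\Big|\PP\Big(\sum_j\xi_jv_j=x\Big)-\frac1q\Big|\le\frac1q\sum_{a\ne0}\theta^{\|av\|}.
\end{equation}
If $\Phi$ is a random linear form on a finite dimensional space $V$, then the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eqparseval}
\dTV(\Phi,\text{uniform})\le\Big(\sum_{0\ne v\in V}|\E\psi(\Phi(v))|^2\Big)^{1/2}.
\end{equation}

Let $v\neq0$ be indexed by an interval ending at $s$, and let $b$ be its \emph{leading index}, that is, the index of its first nonzero coordinate. The \emph{length} of $v$ is $m=s-b+1$. We call $v$ \emph{light} if $\|v\|\le\delta m$, where $\delta=\delta(q,\varepsilon)>0$ is chosen in the next proof. The zero vector has length $0$.

\begin{lemma}\label{lemmalight}
For $1\le m\le s$, the expected number of light vectors of length $m$ in $W(0,s)$ is at most $Ce^{-cm}$. This does not require (B2).
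\end{lemma}
\begin{proof}
We may assume that $s=m$ and that $m$ is large. Let $R=\lfloor\delta m\rfloor+1$, and let $v\in\F^m$ be light with $v_1\ne0$. Let $G_i$ be the additive group generated by the values that occur at least $R$ times among $v_1,\dots,v_{i-1}$. As $v$ is light, $G_i\subseteq H^\perp\ne\F$. Put $\alpha=\max(3/4,1-\varepsilon)$. We claim that for $i\ge2$,
\begin{equation}\label{eqrow}
\max_x\PP\Big(\sum_{j<i}L(i,j)v_j=x\Big)\le\frac{\alpha}{|G_i|}.
\end{equation}
If $G_i=\{0\}$, this follows from $v_1\ne0$ and (B1). Otherwise, let $HG_i$ be the additive group generated by the products $hg$ with $h\in H$ and $g\in G_i$. It contains $G_i$, since $1\in H$. It cannot equal $G_i$, since then $G_i$ would be a nonzero proper ideal of $\F$. Hence $|HG_i|\ge2|G_i|$. If $a\notin(HG_i)^\perp$, then $ag\notin H^\perp$ for one of the generating values $g$, so $a(v_1,\dots,v_{i-1})$ has weight at least $R$. By \eqref{eqfourier}, the left side of \eqref{eqrow} is at most
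\[\frac1{|HG_i|}+\theta^R\le\frac{3}{4|G_i|}.\]
This proves the claim. The rows are independent, so
\[\PP(v\in W(0,m))\le\alpha^{m-1}\prod_{i=1}^m|G_i|^{-1}.\]

The set $E(v)=\{i:v_i\notin G_i\}$ contains at most $R$ occurrences of each value, so $|E(v)|\le qR$. For a fixed set $E$, the sum of $\prod_i|G_i|^{-1}$ over the vectors with $E(v)=E$ is at most $q^{|E|}$. To see this, sum over $v_m,v_{m-1},\dots$ in this order, and use that $G_i$ depends only on the coordinates before $i$. The expectation in the lemma is therefore at most
\[\alpha^{m-1}\sum_{k\le qR}\binom mkq^k.\]
If $\delta$ is small enough, the last sum is at most $\alpha^{-m/2}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmaclock}]
Let $a_m=\E X_b(b+m-1)$, and condition on the rows up to $b+m-1$. Each vector $v$ counted by $X_b(b+m-1)$ has between $0$ and $q$ extensions counted by $X_b(b+m)$. If no nonzero multiple of $v$ is light, then by \eqref{eqfourier} the expected number of extensions is within $q\theta^{\delta m}$ of $1$. Lemma~\ref{lemmalight} bounds the expected number of other vectors. Thus
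\[|a_{m+1}-a_m|\le Ce^{-cm}(1+a_m).\]
Since $a_1\le1$, the sequence $a_m$ is bounded by a constant, it converges, and $|a_m-w_b|\le Ce^{-cm}$. So far we have not used (B2).

For the lower bound, condition on the event that $L(b,b)=0$ and $L(i,i)\ne0$ for $b<i<b+m$. It has probability at least $\varepsilon^m$, and it implies $X_b(b+m-1)=1$. The conditioned matrix has independent entries and satisfies (B1). By the previous paragraph, the limit of the conditional expectation of $X_b(n)$ is at least $1-Ce^{-cm}$. This is at least $1/2$ for a suitable constant $m$, so $w_b\ge\varepsilon^m/2$.
\end{proof}

\section{The corank of a single block}\label{secone}

In this section we prove the following lemma.

\begin{lemma}\label{lemmaone}
For $r\ge0$ and $n\ge1$, we have
\[\dTV\big(\kappa(r,r+n),\,\cL_{\tau(r+n)-\tau(r)}\big)\le Cn^{-c}\qquad\text{and}\qquad\PP\big(q^{\kappa(r,r+n)}\le\sqrt n\big)\le Cn^{-c}.\]
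\end{lemma}

Since $w_b$ only involves rows and columns with index at least $b$, we may assume that $r=0$. We may also assume that $n$ is large. Set
\[\chi=\tau(n),\qquad\lambda=\lceil\log^2n\rceil,\qquad\ell=\lambda^3.\]

\subsection{Exchanging the entries outside a band}

Let $\tilde L$ be obtained from $L$ by replacing the entries $L(i,j)$ with $i-j>\ell$ by independent uniform ones. It is again $\varepsilon$-balanced. A tilde marks the quantities defined from $\tilde L$.

\begin{lemma}\label{lemmaband}
We have $\dTV(W(0,n),\tilde W(0,n))\le C/n$.
\end{lemma}
\begin{proof}
Both $W(0,s)$ and $\tilde W(0,s)$ are Markov chains in $s$. Call a subspace $V\subseteq\F^s$ \emph{good} if $\dim V<\lambda$, and no restriction $v|_{[1,r]}$ with $v\in V$ and $r\le s$ is a light vector of length greater than $\lambda^2$. By Lemmas~\ref{lemmatail} and~\ref{lemmalight}, the probability that $W(0,s)$ is not good for some $s\le n$ is at most
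\[n^\lambda(1-\varepsilon)^{\lambda^2/2}+Cn^2e^{-c\lambda^2}\le C/n.\]
By a step by step coupling, it suffices to show that the two transition laws from a good $V\subseteq\F^s$ are within distance $n^{-2}$.

They are equal if $s\le\ell$. Otherwise, split $(s-\ell,s]$ into $\lambda$ intervals of length $\lambda^2$. The nonzero vectors of $V$ have only $\dim V<\lambda$ different leading indices, so one of these intervals, say $(r-\lambda^2,r]$, contains none of them. Every nonzero vector of $V'=V|_{[1,r]}$ then has length greater than $\lambda^2$, and so has weight greater than $\delta\lambda^2$. By \eqref{eqfourier} and \eqref{eqparseval}, in either model the linear form that row $s+1$ induces on $V'$ is within $q^\lambda\theta^{\delta\lambda^2}\le n^{-2}/2$ of uniform.

The next state is determined by $V$, this form, and the entries of row $s+1$ in the columns after $r$. These entries are independent of the form and have the same law in the two models.
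\end{proof}

\subsection{Factorization of the moments}

For $S\subseteq\{1,\dots,n\}$, let
\[\omega(S)=\E\prod_{b\in S}\tilde X_b(n),\qquad\text{and let}\qquad u_b=\omega(\{b\}).\]
Cut $S$ wherever two consecutive elements differ by more than $\ell$. We call the pieces the \emph{clusters} of $S$.

\begin{lemma}\label{lemmacluster}\hfill
\begin{enumerate}[(a)]
\item $\omega(S)$ is the product of $\omega(S')$ over the clusters $S'$ of $S$.
\item We have $0\le u_b\le C$ and $|\sum_{b=1}^nu_b-\chi|\le C$.
\item If $S$ is a single cluster of size $j$, then $\omega(S)\le\exp(C(j+\log\ell)^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $b\in S$, let $v^b$ be uniform among the $q^{n-b}$ vectors of $\F^n$ with leading index $b$ and $v^b_b=1$. Choose these vectors independently. Let $S_i=S\cap[1,i]$. By Fourier inversion, given the vectors, row $i$ of $\tilde L$ annihilates all of them with probability $q^{-|S_i|}\rho_i$, where
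\[\rho_i=\sum_{a\in\F^{S_i}}\ \prod_{t\le i}\E_{\tilde L}\,\psi\Big(\tilde L(i,t)\sum_{b\in S_i}a_bv^b_t\Big).\]
Since $\sum_{i\le n}|S_i|=\sum_{b\in S}(n-b+1)$, we get
\begin{equation}\label{eqomega}
\omega(S)=q^{-|S|}\,\E\prod_{i=1}^n\rho_i.
\end{equation}
Let $a\ne0$, and let $b$ be the smallest index with $a_b\ne0$. The factor with $t=b$ is $\E\psi(a_b\tilde L(i,b))$, which vanishes if $i-b>\ell$. So only the vectors $a$ supported on $S\cap[i-\ell,i]$ contribute to $\rho_i$. If this set is empty, then $\rho_i=1$. Otherwise it lies in one cluster, and $\rho_i$ is the same as it would be for that cluster alone. The vectors belonging to different clusters are independent, so (a) follows.

The same observation shows that $\omega(S)=\E\prod_{b\in S}\tilde X_b(n')$, where $n'=\min(n,\max S+\ell)$. No entry of $L_{(b-1,b+\ell]}$ was replaced, so $u_b=\E X_b(\min(n,b+\ell))$. Now (b) follows from Lemma~\ref{lemmaclock}.

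In (c), each $\tilde X_b(n')$ is at most the size of the kernel of $\tilde L_{(\min S-1,n']}$. This block has at most $2j\ell$ rows, so Lemma~\ref{lemmatail} gives
\[\omega(S)\le\sum_{h\ge0}q^{jh}(2j\ell)^h(1-\varepsilon)^{h^2/2}\le\exp(C(j+\log\ell)^2).\qedhere\]
\end{proof}

\subsection{From the moments to the distribution}

Write $\kappa=\kappa(0,n)$ and $\tilde\kappa=\tilde\kappa(0,n)$. Let $e_k$ be the $k$th elementary symmetric polynomial.

\begin{lemma}\label{lemmalaplace}
There is an $\eta=\eta(q,\varepsilon)>0$ with the following property. If $z$ is an integer power of $q$ and $z\le\eta n^{-1}\log n$, then
\[\Big|\E\prod_{i=0}^{\kappa-1}(1-zq^i)-e^{-\chi z}\Big|\le Cn^{-c}.\]
\end{lemma}
\begin{proof}
The product always lies in $[0,1]$: if one factor is negative, then another is zero. So by Lemma~\ref{lemmaband} we may replace $\kappa$ by $\tilde\kappa$.

We have $\tilde X_b(n)=q^{\tilde\kappa(b,n)}$ if $\tilde\kappa(b-1,n)=\tilde\kappa(b,n)+1$, and $\tilde X_b(n)=0$ otherwise. So the nonzero terms among $\tilde X_1(n),\dots,\tilde X_n(n)$ are $1,q,\dots,q^{\tilde\kappa-1}$, and
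\[M_k:=\E\,e_k(1,q,\dots,q^{\tilde\kappa-1})=\sum_{|S|=k}\omega(S).\]

Let $K=\lceil\gamma\log n\rceil$, where $\gamma>0$ is a small constant. By Lemma~\ref{lemmacluster}, we can choose $\gamma$ so that for every cluster $S$ of size $2\le j\le K$, both $\omega(S)$ and $\prod_{b\in S}u_b$ lie in $[0,n^{(j-1)/4}]$. There are at most $n\ell^{j-1}$ possible clusters of size $j$, and for $\eta\le1$ and large $n$,
\[D:=\sum_{j\ge2}n\ell^{j-1}z^jn^{(j-1)/4}\le n^{-1/2}.\]
Let $u=(u_1,\dots,u_n)$. A set whose clusters are all singletons contributes equally to $M_k$ and to $e_k(u)$. Summing over the other sets cluster by cluster, we find that for small enough $\eta$,
\begin{equation}\label{eqmoments}
\sum_{k\le K}z^k|M_k-e_k(u)|\le e^{Cnz}(e^D-1)\le2n^{-1/4}.
\end{equation}
Decreasing $\eta$ if necessary, we also have
\begin{equation}\label{eqlast}
z^Ke_K(u)\le\frac{(Cnz)^K}{K!}\le e^{-K}\le n^{-\gamma}.
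\end{equation}

Next we use the inequality
\begin{equation}\label{eqbonf}
\Big|\prod_i(1-a_i)-\sum_{k<K}(-1)^ke_k(a)\Big|\le e_K(a).
\end{equation}
If all the $a_i$ lie in $[0,1]$, this is Bonferroni's inequality. It also holds if all the $a_i$ are nonnegative and one of them equals $1$. Indeed, let $a'$ list the others. Then the product is zero and $e_k(a)=e_k(a')+e_{k-1}(a')$. So the sum telescopes to $\pm e_{K-1}(a')$, and $e_{K-1}(a')\le e_K(a)$.

Thus \eqref{eqbonf} applies both to $(zq^i)_{0\le i<\tilde\kappa}$ and to $(zu_b)_{b\le n}$. Together with \eqref{eqmoments} and \eqref{eqlast}, it gives
\[\Big|\E\prod_{i=0}^{\tilde\kappa-1}(1-zq^i)-\prod_{b=1}^n(1-zu_b)\Big|\le2n^{-1/4}+2n^{-\gamma}.\]
By Lemma~\ref{lemmacluster}(b), the last product is within $C(nz^2+z)$ of $e^{-\chi z}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmaone}]
For $j\in\Z$, let
\[f_j=\sum_{x\le j}\frac{\PP(\kappa=x)}{\phi_{j-x}}.\]
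This is nondecreasing in $j$, and $f_j\ge\PP(\kappa\le j)$. For $j\ge0$, we have $\phi_jf_j=\E\prod_{i=0}^{\kappa-1}(1-q^{i-j})$.

Let $j_0$ be the smallest integer with $q^{-j_0}\le\eta n^{-1}\log n$. For $j\ge j_0$, Lemma~\ref{lemmalaplace} and the bound $|\phi_j-\phi_\infty|\le q^{-j}$ give
\begin{equation}\label{eqf}
\big|f_j-\phi_\infty^{-1}\exp(-\chi q^{-j})\big|\le Cn^{-c}.
\end{equation}
Since $\chi\ge cn$, both terms on the left are at most $Cn^{-c}$ at $j=j_0$. By monotonicity, \eqref{eqf} holds for all $j\in\Z$. Moreover, $\PP(q^\kappa\le\sqrt n)\le f_{j_0}\le Cn^{-c}$, which is the second claim.

By Euler's identities, the power series $\sum_at^a/\phi_a$ and $\sum_a(-1)^aq^{-\binom a2}t^a/\phi_a$ are reciprocal. Therefore
\[\PP(\kappa=x)=\sum_{a\ge0}\frac{(-1)^aq^{-\binom a2}}{\phi_a}f_{x-a}.\]
Comparing this with \eqref{eqL} and using \eqref{eqf}, we get $|\PP(\kappa=x)-\PP(\cL_\chi=x)|\le Cn^{-c}$ for every $x$. Hence
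\[\dTV(\kappa,\cL_\chi)=\sum_{x\ge0}\big(\PP(\kappa=x)-\PP(\cL_\chi=x)\big)_+\le C\lambda n^{-c}+\PP(\kappa\ge\lambda),\]
and Lemma~\ref{lemmatail} finishes the proof.
\end{proof}

\section{Joining the blocks -- The proof of Theorem~\ref{thmjoint}}\label{secjoin}

Fix $r<s$, and let $g=s-r$. Let $W=W(0,r)$, and let $U$ be the left kernel of $L_{(r,s]}$, so that $\dim U=\kappa(r,s)$. Let $M$ be the submatrix of $L$ with rows in $(r,s]$ and columns in $[1,r]$. Define a bilinear form on $U\times W$ and its right kernel by
\[\Phi(u,v)=u^TMv,\qquad Y=\{v\in W\,:\,\Phi(u,v)=0\text{ for all }u\in U\}.\]
A vector $v\in W$ extends to a vector of $W(0,s)$ if and only if $Mv$ is in the column space of $L_{(r,s]}$, that is, if and only if $v\in Y$. The extensions then form a coset of $W(r,s)$. Thus
\begin{equation}\label{eqjoin}
\kappa(t,s)=\kappa(r,s)+\dim(Y\cap W(t,r))\qquad\text{for all }t\le r.
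\end{equation}

Condition on $L_{(0,r]}$ and $L_{(r,s]}$. This fixes $U$ and $W$, and does not change the law of $M$. Let $\Delta$ be the total variation distance between the conditional law of $Y$ and the law of the right kernel of a uniform bilinear form on $U\times W$.

\begin{lemma}\label{lemmajoin}
We have $\E\Delta\le Cg^{-c}$, uniformly in $r$.
\end{lemma}
\begin{proof}
Identify $U\otimes W$ with the space of matrices $T$ whose columns lie in $U$ and whose rows lie in $W$. Then $\Phi$ is the linear form $T\mapsto\sum_{i,j}T(i,j)M(i,j)$, and $|\E_M\psi(\Phi(T))|\le\theta^{\|T\|}$ by~\eqref{eqfourier}. Let
\[\Xi=\sum_{T\in U\otimes W}\theta^{\|T\|}.\]

Assume that $U\ne0$. Let $\Gamma$ be an independent uniform element of $\mathrm{GL}(U)$, and let $\Phi'(u,v)=\Phi(\Gamma u,v)$. The right kernel of $\Phi'$ is still $Y$. The Fourier coefficient of $\Phi'$ at $T$ is the average of the Fourier coefficients of $\Phi$ over the $\mathrm{GL}(U)$-orbit of $T$. If $T\ne0$, this orbit has at least $|U|-1$ elements, because a nonzero column can be sent to any nonzero vector of $U$. So the absolute values of the nontrivial Fourier coefficients of $\Phi'$ have sum at most $\Xi$ and maximum at most $\Xi/(|U|-1)$. By \eqref{eqparseval},
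\begin{equation}\label{eqDelta}
\Delta\le\frac{\Xi}{\sqrt{|U|-1}}.
\end{equation}

It remains to bound $\Xi$. For vectors of $U$, we define length and lightness with the order of the indices reversed. Let $W_h$ and $U_h$ be the subspaces of $W$ and $U$ formed by the vectors of length at most $h^3$. They are the right and the left kernel of diagonal blocks with at most $h^3$ rows. We may assume that $g$ is large. Let $h_0=\lfloor(\frac18\log_qg)^{1/2}\rfloor$, and let $\mathcal E$ be the event that
\begin{itemize}
\item $\dim W_h\le h$ and $\dim U_h\le h$ for all $h\ge h_0$, and
\item neither $W$ nor $U$ contains a light vector of length greater than $h_0^3$.
\end{itemize}
By Lemmas~\ref{lemmatail} and~\ref{lemmalight} and by reflection,
\[\PP(\mathcal E^c)\le2\sum_{h\ge h_0}h^{3h}(1-\varepsilon)^{h^2/2}+Ce^{-ch_0^3}\le Ce^{-ch_0^2}\le Cg^{-c}.\]
Suppose that $\mathcal E$ holds and $h\ge h_0$. A matrix $T\notin U_h\otimes W_h$ has a row or a column of length greater than $h^3$, so $\|T\|>\delta h^3$. Grouping the matrices by the first space $U_h\otimes W_h$ that contains them, we get
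\[\Xi\le q^{h_0^2}+\sum_{h\ge h_0}q^{(h+1)^2}\theta^{\delta h^3}\le Cg^{1/8}.\]
By Lemma~\ref{lemmaone}, $|U|>\sqrt g$ outside an event of probability $Cg^{-c}$. So \eqref{eqDelta} gives $\Delta\le Cg^{-1/8}$ with probability at least $1-Cg^{-c}$. Since $\Delta\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmjoint}]
Call $(k_{i,j})_{0\le i<j}$ the $j$th column of an array. Under $Q=Q_{\chi_1,\dots,\chi_m}$, given the earlier columns, the $j$th column is sampled by first drawing $k_{j-1,j}$ from the law of $\cL_{\chi_j}$, and then drawing $k_{j-2,j},\dots,k_{0,j}$ in this order from the kernels $\pi$ in \eqref{eqQ}.

Now let $k_{i,j}=\kappa(t_i,t_j)$. Fix $j$, and use the notation above with $r=t_{j-1}$ and $s=t_j$. The earlier columns are functions of $L_{(0,r]}$. We show that the expected total variation distance between the law of the $j$th column given $L_{(0,r]}$ and the law prescribed by $Q$ is at most $Cg^{-c}$. The theorem then follows by coupling the columns one at a time. For $j=1$, this is Lemma~\ref{lemmaone}. For $j\ge2$, we make three replacements.

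First, we replace $\Phi$ in \eqref{eqjoin} by a uniform form. By Lemma~\ref{lemmajoin}, this costs at most $Cg^{-c}$. Let us compute the resulting law given $U$ and $W$. For $i\le j-1$, let $W^i=W(t_i,r)$. It has dimension $k_{i,j-1}$, where for now $k_{j-1,j-1}=0$. Let $U^i$ be the left kernel of the restriction of $\Phi$ to $U\times W^i$. By \eqref{eqjoin},
\[\dim U^i=k_{i,j}-k_{i,j-1}.\]
Reveal $\Phi$ on $U\times W^i$ for $i=j-2,\dots,0$ in turn. Given its restriction to $U\times W^{i+1}$, it induces a uniform form on $U^{i+1}\times(W^i/W^{i+1})$, whose left kernel is $U^i$. Write
\[(x,y,y',z)=(k_{i+1,j-1},\,k_{i,j-1},\,k_{i+1,j},\,k_{i,j}).\]
The induced form has size $(y'-x)\times(y-x)$, and its rank is $(y'-x)-(z-y)$. By \eqref{eqrank}, the conditional law of $z$ is $\pi(\cdot\mid x,y,y')$.

Second, in the step $i=j-2$, we replace $x=0$ by $x=-\infty$. If $\pi(z\mid0,y,y')>0$, then $y+y'-z\le y$, so
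\[\frac{\pi(z\mid0,y,y')}{\pi(z\mid-\infty,y,y')}=\frac{\phi_y\phi_{y'}}{\phi_{y+y'-z}\phi_\infty}\le\frac{\phi_{y'}}{\phi_\infty}.\]
The distance between the two laws is thus at most $1-\phi_\infty/\phi_{y'}\le q^{-y'}$. Here $y'=\kappa(r,s)$, so the expected cost is at most $Cg^{-c}$ by Lemma~\ref{lemmaone}.

Third, $k_{j-1,j}=\kappa(r,s)$ is independent of $L_{(0,r]}$, and we replace its law by that of $\cL_{\chi_j}$. By Lemma~\ref{lemmaone}, this also costs at most $Cg^{-c}$. We have arrived at the law prescribed by $Q$.
\end{proof}

\section{The limiting diagram -- The proof of Theorem~\ref{thmdiagram}}

For $N\ge0$, let $\cK^N(x,y)$ be the largest $k\ge-N$ for which $(x,y]$ contains a finite sequence $s_{k-1}>\dots>s_{-N}$ with $s_h\in\Pi_h$. For $k=-N$, the sequence is empty.

\begin{lemma}\label{lemmapoisson}\hfill
\begin{enumerate}[(a)]
\item Almost surely, $\cK(x,y)$ is a well defined integer for all $x<y$.
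\item Fix $x<y$. Almost surely, $\cK$ is constant in a neighborhood of $(x,y)$, and $\cK^N(x,y)=\cK(x,y)$ for all large $N$.
\item Almost surely, for all $x<x'<y<y'$,
\[|\cP_\infty\cap([x,x')\times(y,y'])|=\cK(x',y')-\cK(x',y)-\cK(x,y')+\cK(x,y).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Build a chain of height $k$ in $(-\infty,y]$ greedily, always choosing the latest available time, and let $\sigma_k(y)$ be its limit. This chain dominates every other such chain term by term, so
\begin{equation}\label{eqgreedy}
\cK(x,y)\ge k\quad\text{if and only if}\quad\sigma_k(y)\ge x.
\end{equation}
For fixed $y$, the difference $y-\sigma_k(y)$ is a sum of independent exponential variables with means $q^h$, $h<k$. It has a continuous law, and it tends to $0$ in probability as $k\to-\infty$. So $(x,y]$ almost surely contains a chain. The heights of the chains are bounded, because the marks in $(x,y]$ are bounded from above. Using rational endpoints and monotonicity in the interval, we get (a).

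For fixed $x<y$, almost surely $\sigma_k(y)\ne x$ and $\sigma_k$ is constant near $y$, for every $k$. Also, for $k>-N$, we have $\cK^N(x,y)\ge k$ if and only if the term $s_{-N}$ of the greedy chain exceeds $x$. Applying these facts and \eqref{eqgreedy} with $k=\cK(x,y)$ and $k=\cK(x,y)+1$ gives (b).

If the nondecreasing function $\cK(x,\cdot)$ has value $h$ at some time, then it keeps this value until the next time in $\Pi_h$, when it jumps to $h+1$. So it jumps at the point $(d,k)\in\Pi$ exactly if $(x,d)$ contains no chain of height $k+1$. By the greedy construction, this means that $b(d,k)<x$. Therefore
\[\cK(x,y')-\cK(x,y)=|\cP_\infty\cap((-\infty,x)\times(y,y'])|.\]
Subtracting this from the same identity for $x'$ gives (c).
\end{proof}

\noindent\textbf{The proof of part (a) of Theorem~\ref{thmdiagram}}

Let $L$ have uniform entries. Then $\E X_b(n)=q^{n-b}q^{-(n-b+1)}$, so $\tau(n)=n/q$. Given the first $n-1$ rows, the events that row $n$ vanishes on $W(r,n-1)\oplus\F$ are nested in $r$, and they have probabilities $q^{-\kappa(r,n-1)-1}$. Hence the whole field $\kappa$ has the law of the solution of
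\begin{equation}\label{eqrec}
\kappa(r,r)=0,\qquad\kappa(r,n)=\kappa(r,n-1)+\mathbf 1\big(A_n>\kappa(r,n-1)\big)\quad(r<n),
\end{equation}
where the $A_n$ are independent and $\PP(A_n\ge h)=q^{-h}$ for $h\ge0$. This is a reformulation of the sampling algorithm of~\cite{Mes26}.

List the times in $\Pi_{-N-1}\cap(x_0,\infty)$ in increasing order, and let $A_n$ be $N+1$ plus the mark of the $n$th one. These variables have the law required in \eqref{eqrec}, and they are independent of the times. The function $\cK^N(x_i,\cdot)$ starts from $-N$, and it jumps from $h$ to $h+1$ at the next time in $\Pi_h$. So, with $\nu_i=|\Pi_{-N-1}\cap(x_0,x_i]|$,
\[\cK^N(x_i,x_j)=\kappa(\nu_i,\nu_j)-N,\]
where the field $\kappa$ is independent of $(\nu_i)$.

As $N\to\infty$, the numbers $\chi_j^N=q^{-N-1}(\nu_j-\nu_{j-1})$ converge to $x_j-x_{j-1}$ in probability. In \eqref{eqQ}, subtracting $N$ from the array has the same effect as dividing the parameters by $q^N$. So by Theorem~\ref{thmjoint}, the distance between the law of $(\cK^N(x_i,x_j))_{i<j}$ given $(\nu_i)$ and $Q_{\chi_1^N,\dots,\chi_m^N}$ tends to $0$ in probability. The point masses \eqref{eqQ} are continuous in the parameters. The statement now follows from Lemma~\ref{lemmapoisson}(b).\qed

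\medskip
\noindent\textbf{The proof of part (b) of Theorem~\ref{thmdiagram}}

Let $c_0\le1$ be an exponent for which Theorem~\ref{thmjoint} holds. Set $m=\lceil n^{c_0/4}\rceil$, $t_i=\lfloor in/m\rfloor$ and $x_i=\tau(t_i)$. By Theorem~\ref{thmjoint} and part (a), we can couple $L$ and $\Pi$ so that
\[\kappa(t_i,t_j)=\cK(x_i,x_j)\qquad\text{for all }0\le i<j\le m\]
outside an event of probability $Cm(n/m)^{-c_0}\le Cn^{-c_0/2}$. When these equalities hold, \eqref{eqbox} and Lemma~\ref{lemmapoisson}(c) give
\[|\cP\cap((t_{i-1},t_i]\times(t_{j-1},t_j])|=|\cP_\infty\cap([x_{i-1},x_i)\times(x_{j-1},x_j])|\qquad\text{whenever }j\ge i+2.\]
Match the points arbitrarily within each such pair of boxes. By Lemma~\ref{lemmaclock}, $x_i-x_{i-1}\le Cn/m$. So after applying $\tau$, matched points differ by at most $Cn/m$ in each coordinate. Unmatched points lie in boxes with $j\le i+1$, so their lifetimes are at most $2Cn/m$.\qed

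\section{Joint fluctuations at all scales -- The proof of Theorem~\ref{thmscales}}

\noindent\textbf{The proof of part (a) of Theorem~\ref{thmscales}}

All our bounds depend only on $q$ and $\varepsilon$. So in this proof we can allow the law of $L$, and with it the clock, to depend on $n$. We will need this in part (b).

It is enough to find, within any subsequence, a further subsequence along which the convergence holds. So we may assume that the difference of any two of the endpoints $r_n^i,s_n^i$ is either constant or tends to $\pm\infty$. The lengths of the intervals tend to infinity. By Lemmas~\ref{lemmatail} and~\ref{lemmaone},
\[\PP(\kappa(r,s+1)\ne\kappa(r,s))\le\E(1-\varepsilon)^{\kappa(r,s)}\to0\qquad\text{as }s-r\to\infty.\]
By reflection, the same holds when the left endpoint is moved by one. Bounded moves do not change positions, so we may merge the endpoints that are at constant distance. Now all the gaps between distinct endpoints tend to infinity. By Theorem~\ref{thmjoint} and Theorem~\ref{thmdiagram}(a), we may replace the variables $\kappa(r_n^i,s_n^i)$ jointly by $\cK(\tau(r_n^i),\tau(s_n^i))$.

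Let
\[\cK_{f,n}(x,y)=\cK\big(o_n^f+q^{N_n^f}x,\;o_n^f+q^{N_n^f}y\big)-N_n^f.\]
By \eqref{eqscaling}, each of these fields has the law of $\cK$. By Lemma~\ref{lemmapoisson}(b), with probability tending to $1$,
\[\cK(\tau(r_n^i),\tau(s_n^i))-N_n^{f(i)}=\cK_{f(i),n}(x_i,y_i)\qquad\text{for all }i.\]

It remains to prove that different frames are asymptotically independent. For an integer $A>\max_i(|x_i|+|y_i|)$, consider the box
\[R_{f,n}=\big[o_n^f-Aq^{N_n^f},\,o_n^f+Aq^{N_n^f}\big]\times\big[N_n^f-A,\,N_n^f+A\big].\]
As $A\to\infty$, with probability tending to $1$ we have $\cK(x_i,y_i)=\cK^A(x_i,y_i)$, and no mark in $(x_i,y_i]$ exceeds $A$. By the invariance of $\Pi$, the variable $\cK_{f,n}(x_i,y_i)$ therefore agrees with a function of $\Pi\cap R_{f,n}$, outside an event whose probability tends to $0$ as $A\to\infty$, uniformly in~$n$. For fixed $A$ and large $n$, the boxes of separated frames are disjoint, so the restrictions of $\Pi$ to them are independent. Letting first $n$ and then $A$ tend to infinity gives the statement.\qed

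\medskip
\noindent\textbf{The proof of part (b) of Theorem~\ref{thmscales}}

Suppose that an entry with law $\mu$ is conditioned to equal $a$. Write the point mass at $a$ as $\delta_a=2\mu'-\mu$, where $\mu'=(\delta_a+\mu)/2$. Expanding in this way at each of the $h$ conditioned entries, we express the conditional law of $L$ as a signed combination of $2^h$ laws of $\varepsilon/2$-balanced matrices. The coefficients sum to $1$, and their absolute values sum to $3^h$. So it suffices to prove the convergence under each of these laws.

Changing the law of an entry in row $i$ does not affect $w_b$ for $b>i$, and it does not affect $\E X_b(i-1)$ for $b<i$. By Lemma~\ref{lemmaclock}, it changes $w_b$ by at most $Ce^{-c(i-b)}$ for $b\le i$. Hence each of the $2^h$ clocks differs from $\tau$ by at most $Ch$. The positions of the intervals are therefore unchanged, and part (a) applies with the same limit.\qed

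\medskip
\noindent\textbf{The proof of part (c) of Theorem~\ref{thmscales}}

Pass to a subsequence along which each length $s_n^i-r_n^i$ is constant or tends to infinity. To each sequence of the second kind, attach the frame $(\tau(r_n^i),\lfloor\log_q(s_n^i-r_n^i)\rfloor)$. Along a further subsequence, for each pair of these frames the quantity \eqref{eqsep} either stays bounded or tends to infinity. Boundedness is an equivalence relation, and we keep one frame from each class. The frames that we keep are pairwise separated. By Lemma~\ref{lemmaclock}, the rescaled endpoints of each interval in the frame of its class are bounded, and their difference is bounded away from zero. So they converge to a position along a further subsequence.\qed

\bigskip

\noindent\textbf{Open question:} We have not optimized the exponent $c$ in Theorem~\ref{thmjoint}. Can it be chosen independently of $\varepsilon$?

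\end{document}
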